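# The Grassmannian Paneitz operator is an exterior derivative

Claude

*Autonomous unpublished manuscript*

**Abstract.** Návrat proved that the nonstandard fourth order operator on functions has a curved analogue on almost Grassmannian manifolds of type $(2,n)$ with arbitrary torsion. We give a short proof. We write down a three-form $G(f)$ that changes by an exact form when the Weyl connection changes, so that $dG(f)$ is invariant because $d^2=0$. The proof uses no tractor calculus, no Bianchi identity and no special symmetry of the torsion. It works for every type $(p,n)$.

## 1. Known results and what is new

An almost Grassmannian structure of type $(p,n)$ on $M$ consists of identifications $TM\cong E^*\otimes F$ and $\Lambda^pE\cong\Lambda^nF^*$, where $E$ and $F$ have ranks $p$ and $n$. Indices $i,j,k,l$ refer to $E$, and $A,B,C,D$ refer to $F$. An operator is *invariant* if it is given by a universal formula in a Weyl connection, its torsion and its curvature, and is independent of the choice of that connection.

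Let $\boxplus$ be the Schur functor of the partition $(2,2)$. Thus $\boxplus F^*$ consists of the tensors $w_{ABCD}$ with the symmetries of a Riemann curvature tensor. The bundle $\boxplus E\otimes\boxplus F^*$ is a canonical summand of $\Lambda^4T^*M$, and we write $\pi$ for the projection onto it. For $p=2$ this summand is
$$\boxplus F^*[-2]=(\Lambda^2E)^{2}\otimes\boxplus F^*.$$

The flat model of type $(2,n)$ carries the *nonstandard operator* from functions to sections of $\boxplus F^*[-2]$. In an affine chart it is a constant multiple of $\Delta_{AB}\Delta_{CD}$, where $\Delta_{AB}=\epsilon_{ij}\nabla^i_{[A}\nabla^j_{B]}$. A *curved analogue* is an invariant operator with the same leading part.

**Previous results.** For $n=2$ the Paneitz operator [P] is a curved analogue. Gover and Slovák [GS] constructed one for torsion-free structures of type $(2,n)$. Návrat [N] allowed arbitrary torsion. He translates a Laplace-type operator using a twice-corrected tractor connection, and cancels the obstruction using components of the Bianchi identity. This is the simplest proof with torsion that I know, although I could not search the literature.

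**Theorem.** *Let $M$ have an almost Grassmannian structure of type $(p,n)$, with $p,n\ge2$ and arbitrary torsion. Let $G(f)$ be the three-form defined in (4) below.*

1. *The four-form $dG(f)$ is independent of the Weyl connection.*
2. *The operator $\square f=\frac13\pi\,dG(f)$ is invariant and has order exactly four on every such structure, including the flat ones.*
3. *For $p=2$, the operator $\square$ takes values in $\boxplus F^*[-2]$ and its leading part is the projection of $\frac12\Delta_{AB}\Delta_{CD}$. On flat structures it is the nonstandard operator.*

The case $p=2$ is Návrat's existence theorem, with the same hypotheses, target and leading part. His statement also records his tractor construction and its expansion in a Weyl connection. Here the explicit formula (4) replaces both. I do not claim that the two operators have the same lower order terms, which the definition of a curved analogue leaves free.

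Besides the proof, two things are new relative to [N]: the operator is a component of an invariant *exact* four-form, and it exists for every $p$.

The guiding idea comes from four-dimensional conformal geometry. There the Paneitz operator is the exterior derivative of a three-form that changes by an exact form under rescaling; see Eastwood–Singer [ES] and Branson–Gover [BG]. No result from these papers, or from [GS] or [N], is used.

## 2. Weyl connections

**Notation.** Tangent indices are pairs: $a=(i,A)$, $b=(j,B)$, $c=(k,C)$. A covector $\alpha_a=\alpha^i_A$ is an element of $\operatorname{Hom}(F,E)$, and in matrix products it has form degree zero. The identity of $TM$ is a $\operatorname{Hom}(E,F)$-valued one-form $\theta$, with entries $\theta^a=\theta^A_i$. All products of forms are wedge products.

We use the standard description of Weyl structures [ČS, §§4.1.3, 5.1, 5.2]. A Weyl structure splits the canonical Cartan connection as
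$$\omega=\begin{pmatrix}\gamma_E&-\mathsf P\\ \theta&\gamma_F\end{pmatrix}.$$
The diagonal blocks define the Weyl connection $\nabla$ on $E$ and $F$. The Rho tensor $\mathsf P$, with entries $\mathsf P^j_B=\theta^a\mathsf P_{ab}$, is a universal linear expression in the curvature of $\nabla$.

Weyl structures form an affine space over the covector fields. Adding $\Upsilon$ replaces $\omega$ by $g^{-1}\omega g+g^{-1}dg$, where $g=\left(\begin{smallmatrix}1&\Upsilon\\0&1\end{smallmatrix}\right)$. Multiplying out gives
$$\hat\gamma_E=\gamma_E-\Upsilon\theta,\qquad \hat\gamma_F=\gamma_F+\theta\Upsilon,\qquad \hat{\mathsf P}=\mathsf P-\nabla\Upsilon+\Upsilon\theta\Upsilon. \tag{1}$$

Fix $\Upsilon$ and put $\Upsilon_{ab}=\nabla_a\Upsilon_b$. Let $\delta$ denote the derivative at $t=0$ under the change by $t\Upsilon$. For a fixed covector field $\alpha$, (1) gives $\delta(\nabla\alpha)=-\Upsilon\theta\alpha-\alpha\theta\Upsilon$. In indices,
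$$\delta(\nabla_a\alpha_b)=-\Gamma^e_{ab}\alpha_e,\qquad \Gamma^e_{ab}\alpha_e:=\Upsilon^j_A\alpha^i_B+\alpha^j_A\Upsilon^i_B. \tag{2}$$

Let $T=d^\nabla\theta=\frac12T_{ab}\theta^a\theta^b$ be the torsion (its sign is opposite to that in [N]). Let $R$ be the curvature of $\nabla$ on $E$, and put $U=R-\mathsf P\theta=\frac12U_{ab}\theta^a\theta^b$. Then
$$\delta\mathsf P_{ab}=-\Upsilon_{ab},\qquad \delta T=0,\qquad \delta U=-\Upsilon T. \tag{3}$$
The first equation follows from (1). The second holds because $\Gamma^e_{ab}=\Gamma^e_{ba}$. The third follows from $\delta R=-d^\nabla(\Upsilon\theta)=-(\nabla\Upsilon)\theta-\Upsilon T$.

For a function $f$, write
$$f_a=\nabla_af,\qquad f_{ab}=\nabla_af_b,\qquad f_{abc}=\nabla_af_{bc},$$
and let $\phi=(f^i_A)$ be $df$ regarded as a matrix. The only commutation rule we need is
$$f_{[ab]}:=\tfrac12(f_{ab}-f_{ba})=-\tfrac12T_{ab}{}^ef_e.$$

## 3. The three-form

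Define two tensors with values in three-forms:
$$\Theta^{abc}=\theta^A_j\,\theta^B_k\,\theta^C_i,\qquad W^{abc}=\theta^A_i\,\theta^B_k\,\theta^C_j .$$
They are built from the identity maps of $E$ and $F$. Hence they are independent of the Weyl structure, and they are parallel as sections of $TM^{\otimes3}\otimes\Lambda^3T^*M$. Since one-forms anticommute,
$$\Theta^{abc}=\Theta^{bca},\qquad W^{abc}=-W^{acb}.$$

Put
$$K_{abc}=\tfrac12\bigl(T_{ab}{}^D_l\,\nabla^l_Cf^k_D-(\operatorname{tr}U_{ab})f^k_C\bigr),\qquad N=\operatorname{tr}\bigl((\nabla\phi)T-2U\phi\theta\bigr),$$
and define
$$\boxed{G(f)=\Theta^{abc}f_{abc}+W^{abc}\Bigl((3\mathsf P_{ab}+\mathsf P_{ba})f_c+\mathsf P_{bc}f_a+4K_{abc}-K_{bca}\Bigr)-3N.} \tag{4}$$

**Proposition.** *Under the change of Weyl structure by $\Upsilon$,*
$$\hat G(f)=G(f)-3\,d\beta,\qquad\text{where }\ \beta=\operatorname{tr}(\Upsilon\theta\phi\theta).$$

**Proof.** *Step 1: the terms $K$ and $N$.* By (2) and (3),
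$$\delta K_{abc}=\tfrac12\bigl(-T_{ab}{}^ef_e\Upsilon_c-T_{ab}{}^e\Upsilon_ef_c+T_{ab}{}^e\Upsilon_ef_c\bigr)=f_{[ab]}\Upsilon_c. \tag{5}$$
Using also the cyclicity of the trace,
$$\delta N=\operatorname{tr}\bigl(-\Upsilon\theta\phi T-\phi\theta\Upsilon T+2\Upsilon T\phi\theta\bigr)=\operatorname{tr}\bigl(\Upsilon T\phi\theta-\Upsilon\theta\phi T\bigr). \tag{6}$$

*Step 2: the form $d\beta$.* Apply the Leibniz rule to $\beta=\Upsilon^j_Bf^k_C\,\theta^B_k\theta^C_j$. Differentiating the coefficients gives $W^{abc}\nabla_a(\Upsilon_bf_c)$. Differentiating the two factors $\theta$ gives exactly (6), since $d^\nabla\theta=T$. As $W$ is skew in $b,c$,
$$d\beta=W^{abc}\bigl(\Upsilon_{ab}f_c-f_{ab}\Upsilon_c\bigr)+\delta N. \tag{7}$$

*Step 3: the leading term.* By (2),
$$\delta f_{abc}=-\nabla_a(\Gamma^e_{bc}f_e)-\Gamma^e_{ab}f_{ec}-\Gamma^e_{ca}f_{be}.$$
The cyclic symmetry of $\Theta$ therefore gives
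$$\delta(\Theta^{abc}f_{abc})=-\Theta^{abc}\Bigl(\nabla_c(\Gamma^e_{ab}f_e)+\Gamma^e_{ab}(f_{ec}+f_{ce})\Bigr).$$
Interchanging $i$ and $j$ turns $\Theta$ into $W$. So, by the definition of $\Gamma$,
$$\Theta^{abc}\,\Gamma^e_{ab}\alpha_e=(W^{abc}+W^{bac})\Upsilon_a\alpha_b$$
for every covector $\alpha$. Since $\Theta$ and $W$ are parallel, we obtain
$$\begin{aligned}
\delta(\Theta^{abc}f_{abc})&=-(W^{abc}+W^{bac})\bigl(\Upsilon_{ca}f_b+\Upsilon_a(f_{bc}+2f_{cb})\bigr)\\
&=W^{abc}\Bigl(\Upsilon_{ba}f_c+\Upsilon_{bc}f_a+f_{[bc]}\Upsilon_a+(f_{ab}+2f_{ba})\Upsilon_c\Bigr).
\end{aligned} \tag{8}$$
The second line only renames indices and uses $W^{abc}=-W^{acb}$.

*Step 4: cancellation.* Add three times (7) to (8):
$$\delta(\Theta^{abc}f_{abc})+3\,d\beta=W^{abc}\Bigl((3\Upsilon_{ab}+\Upsilon_{ba})f_c+\Upsilon_{bc}f_a-4f_{[ab]}\Upsilon_c+f_{[bc]}\Upsilon_a\Bigr)+3\,\delta N.$$
By (5) and $\delta\mathsf P_{ab}=-\Upsilon_{ab}$, the right side is, term by term, minus the variation of the remaining terms of (4). Thus
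$$\delta G(f)=-3\,d\beta.$$

This holds at every Weyl structure, and $\beta$ depends only on $\Upsilon$ and $f$. So along the line of Weyl structures obtained by adding $t\Upsilon$, the form $G(f)$ has constant derivative $-3\,d\beta$. Integrating from $t=0$ to $t=1$ proves the claim. ∎

## 4. Proof of the theorem

**Invariance.** The Proposition and $d^2=0$ give $d\hat G(f)=dG(f)$. This is part 1. On forms we have $d=\theta^a\wedge\nabla_a+T^a\wedge\iota_a$, where $\iota$ is interior multiplication. Hence $\square$ is given by a universal formula in $\nabla$, its torsion and its curvature, and it is invariant.

**The symbol.** Only the first term of (4) contains three derivatives of $f$. For a covector $\xi$, let $x=\xi\theta$ be the matrix of one-forms $x^i_j=\xi^i_A\theta^A_j$. The fourth order symbol of $dG$ is then
$$s(\xi)=\operatorname{tr}(x)\wedge\operatorname{tr}(x^3).$$

The classical Cauchy formulas [W, §2.3] state that
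$$S^4(E\otimes F^*)=\bigoplus_{|\lambda|=4}S_\lambda E\otimes S_\lambda F^*,\qquad \Lambda^4(E\otimes F^*)=\bigoplus_{|\lambda|=4}S_\lambda E\otimes S_{\lambda'}F^*,$$
where $\lambda'$ is the conjugate partition. The symbol is a $GL(E)\times GL(F)$-equivariant map from the first space to the second. The only self-conjugate partition of $4$ is $(2,2)$, so Schur's lemma gives $\pi s=s$.

Choose a frame of $E$, and take $\xi$ with $\xi^i_A=0$ for $i>2$. This is no restriction when $p=2$. Then $\operatorname{tr}(x^3)=3(x^1_1-x^2_2)\,x^1_2\,x^2_1$, and so
$$s(\xi)=6\,x^1_1x^2_1x^1_2x^2_2=6\,q_{AB}\,q_{CD}\;\theta^A_1\theta^B_1\theta^C_2\theta^D_2,\qquad q_{AB}=\xi^1_{[A}\xi^2_{B]}. \tag{9}$$
If $\xi$ has rank two, the four one-forms $x^1_1,x^2_1,x^1_2,x^2_2$ are linearly independent. Hence $\pi s(\xi)=s(\xi)\ne0$, which proves part 2.

**The case $p=2$.** The map
$$w_{ABCD}\longmapsto w_{ABCD}\,\theta^A_1\theta^B_1\theta^C_2\theta^D_2$$
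is injective and $GL(F)$-equivariant on $\boxplus F^*$. Since $\boxplus F^*$ occurs only once in $\Lambda^4T^*M$, this map is the inclusion of $\boxplus F^*[-2]$, written in the chosen frame. We use it to fix the normalization of that inclusion.

The two-form $q$ is decomposable, so $q\otimes q\in\boxplus F^*$. The symbol of $\Delta_{AB}$ is $2q_{AB}$. By (9), the symbol of $\square$ is $2q_{AB}q_{CD}$, which is the symbol of $\frac12\Delta_{AB}\Delta_{CD}$.

Finally, on a flat structure use the Weyl structure of an affine chart. There $\nabla$ is the coordinate derivative and $T$, $U$ and $\mathsf P$ vanish. Thus $\square=\frac12\Delta_{AB}\Delta_{CD}$ exactly, and this is the nonstandard operator. This proves part 3. ∎

**Remark.** The proof is short because $d^2=0$ takes care of the fourth derivative. The variation of the remaining third order expression contains at most two derivatives of $f$, and commuting those produces only one undifferentiated torsion factor. The terms $\nabla T$ and $T\cdot T$, which require the Bianchi identities in [N], never arise.
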